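\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Regularity for nonstationary flows over bumpy boundaries]{Regularity for the nonstationary Navier-Stokes equations over bumpy boundaries at arbitrary Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

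\noindent{\bf Abstract.}\, We develop a large-scale boundary regularity theory for the three-dimensional nonstationary Navier-Stokes equations in a channel whose no-slip walls are Lipschitz and oscillate at a scale $\ep$. At almost every time, every finite-energy weak solution is a corrected linear shear flow up to a quadratic remainder, at all scales between $\ep$ and the viscous length. The shear and the remainder are bounded in the mean by the dissipation and the driving force, uniformly in the viscosity, and the bound on the remainder is optimal. We also prove the mesoscopic Lipschitz estimate at any prescribed point near which the velocity is bounded, although this estimate is false for local solutions. The walls need no structure. If they are periodic, an instantaneous Navier wall law follows.

\section{Introduction}

We study the behavior of a time-dependent viscous flow next to a rough wall to which it sticks. For stationary flows the picture is now clear. If the bumps have size $\ep$, then at scales larger than $\ep$ the velocity is as regular as it would be over a plane, and to leading order it is a linear shear corrected by a boundary layer. Higaki and Prange \cite{HP} proved this for Lipschitz walls, building on the elliptic theory of Kenig and Prange \cite{KP}. Extensions to John domains and to higher orders are due to Higaki, Prange and Zhuge \cite{HPZ} and to Higaki and Zhuge \cite{HZ}.

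The phenomena that motivate this theory, such as drag reduction by riblets or the effect of roughness on transition, are unsteady and take place at high Reynolds numbers. Their physical description rests on the idea that even a turbulent flow has a viscous sublayer, in which it is a slowly varying Stokes shear flow; see \cite{LMP,Jim}. Our goal is to prove such a statement for all weak solutions.

Two obstacles separate this problem from the stationary one. First, weak solutions are not known to be smooth, and the usual bounds for smooth solutions degenerate as the viscosity tends to zero. Second, the local boundary regularity theory is false, even for the Stokes equations over a plane: Kang \cite{K} and Seregin and \v{S}ver\'ak \cite{SS} constructed bounded local solutions whose gradient is unbounded at the wall. The pressure transmits fast oscillations in time from far away, so an argument that only zooms in on one point cannot succeed.

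We consider the channel
\[
\Omega^\ep=\big\{x\in\R^3~\big|~\ep\gamma(x'/\ep)<x_3<H-\ep\gamma^+(x'/\ep)\big\},
\]
where $\gamma,\gamma^+:\R^2\to(-1,0)$. The channel and the flow are periodic in $x'$ with a period $\Lambda$, which may be much larger than $\ep$, and we set $X=\R^2/(\Lambda\Z)^2$. We fix $L\ge1$ such that
\[
\|\nabla\gamma\|_{L^\infty}\le L,\qquad \|\nabla\gamma^+\|_{L^\infty}\le L,\qquad \Lambda\le LH .
\]
The flow is driven by a mean pressure gradient $G\in L^1(0,T)$, possibly zero:
\begin{equation}\tag{NS$^\ep$}\label{NS}
\left\{
\begin{array}{ll}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=G(t)\e_1&\mbox{in}\ \Omega^\ep\times(0,T)\\
\nabla\cdot u=0&\mbox{in}\ \Omega^\ep\times(0,T)\\
u=0&\mbox{on}\ \partial\Omega^\ep\times(0,T).
\end{array}\right.
\end{equation}
By a weak solution we mean any solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$; see Subsection \ref{sub.stokes}. All Leray-Hopf solutions are included, but our proofs use no energy inequality.

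Let us recall what is known about unsteady flows and wall laws. For stationary flows, the Navier wall law was justified by J\"ager and Mikeli\'c \cite{JM1} for periodic walls, and in \cite{GV,GVM,HLZ} for random and almost periodic ones. The application to riblets in \cite{JM2} models the viscous sublayer by a stationary Couette flow. The nonstationary results of Mikeli\'c, Ne\v{c}asov\'a and Neuss-Radu \cite{MNN} and of Higaki \cite{H} expand around a regular limit flow at fixed viscosity. For flat walls, Vasseur and Yang \cite{VY} bounded a local time average of the wall vorticity by the dissipation, uniformly in the viscosity. We take from them the idea that the dissipation determines a length below which the flow should be treated as linear.

\subsection*{Outline and novelty of our results}

We extend velocity fields by zero outside $\Omega^\ep$, and measure their size at scale $r$ by
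\[
[v]_r(x)=\Big(\frac1{r^3}\int_{B_r(x)}|v|^2\Big)^{\frac12},\qquad B_r(x)=x+(-r,r)^3 .
\]
A point $x'\in\R^2$ is identified with $(x',0)$. We state the results for the lower wall; they hold for the upper wall by reflection. The symbol $\|\cdot\|$ denotes the $L^2$ norm over one period.

Given a weak solution, let $u_*>0$ be any velocity such that
\begin{equation}\label{ustar}
\frac1T\int_0^T\Big(\frac{\nu}{\Lambda^2}\|\nabla u(t)\|^2+\nu|G(t)|\Big)\dd t\le u_*^3 .
\end{equation}
The first term is the dissipation per unit area of the wall. We call $\delta=\nu/u_*$ the viscous length and $\ep^+=\ep/\delta$ the roughness Reynolds number. We work in the regime
\begin{equation}\label{regime}
\ep^+\le\tfrac14,\qquad H\ge C_0\delta,\qquad T\ge2\delta^2/\nu,
\end{equation}
where $C_0$ depends only on $L$. The last two conditions can always be met by increasing $u_*$, and there is no upper bound on $H/\delta$. We write $\langle\cdot\rangle$ for the mean over $(x',t)\in X\times(\delta^2/\nu,T)$.

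\begin{theorem}[mesoscopic Lipschitz estimate]\label{th.lip}
There exist $C_0$ and $C$, depending only on $L$, with the following properties.

\noindent{\rm(i)} Every weak solution to \eqref{NS} for which \eqref{ustar} and \eqref{regime} hold satisfies
\begin{equation}\label{lip.mean}
\Big\langle\sup_{\ep\le r\le\delta}\frac{[u(t)]_r(x')}{r}\Big\rangle\le C\,\frac{u_*}{\delta}.
\end{equation}

\noindent{\rm(ii)} Let $\nu=1$, $T=2$, $\ep\le1\le\Lambda$, $H\ge C_0$, $x_0'\in\R^2$ and $M>0$. Let $u$ be a weak solution to \eqref{NS} such that $|G|\le M$ and
\[
|u|\le M\ \mbox{ in }B_1(x_0')\times(0,2),\qquad \sup_{0<t<2}\|u(t)\|^2+\int_0^2\|\nabla u\|^2\dd t\le M^2 .
\]
Then for all $r\in[\ep,1]$,
\begin{equation}\label{lip.point}
\frac1{r^2}\int_{2-r^2}^2[u(t)]_r(x_0')\dd t\le C(M+M^3)\,r .
\end{equation}
\end{theorem}

\begin{remark}
(i) Part (ii) is the nonstationary counterpart of \cite[Theorem 1]{HP}. The bound $M$ is arbitrary, and nothing beyond finite energy is assumed away from $x_0'$. The solution may be singular elsewhere.

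\noindent(ii) Part (ii) has no purely local version. Between flat walls, the shear flow starting from rest and driven by $G(t)=(2-t)^{-2/3}$ is bounded and has finite energy, but the left-hand side of \eqref{lip.point} is of order $r^{2/3}$. This is the mechanism of \cite{SS}. The theorem says that the rest of a finite-energy flow can never exert such a pressure.
\end{remark}

The next theorem identifies the shape of the flow. Let $v^{(1)},v^{(2)}$ be the boundary layer correctors of \cite{HP}, recalled in Subsection \ref{sub.bl}. For $a\in\R^2$, the corrected linear polynomial
\[
P_a(x)=\sum_{j=1}^2a_j\Big(x_3\e_j+\ep v^{(j)}\big(\frac x\ep\big)\Big)
\]
solves the stationary Stokes equations above the lower wall and vanishes on it.

\begin{theorem}[polynomial approximation]\label{th.poly}
Every weak solution to \eqref{NS} for which \eqref{ustar} and \eqref{regime} hold satisfies
\begin{equation}\label{poly}
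\Big\langle\sup_{\ep\le r\le\delta}\ \inf_{a\in\R^2}\frac{[u(t)-P_a]_r(x')}{r^2}\Big\rangle\le C\,\frac{u_*}{\delta^2}\,\log\frac1{\ep^+},
\end{equation}
where $C$ depends only on $L$.
\end{theorem}

\begin{remark}
(i) The velocity is not averaged in time inside the brackets. Thus \eqref{poly} is a mesoscopic $C^{1,1}$ estimate, valid at each instant and at all scales at once, with an integrable constant.

\noindent(ii) The estimate is optimal, including the logarithm. Take $\nu=1$, $T=3$, $H$ large, and flat walls $\gamma=\gamma^+=-\frac12$, so that $P_a=(a,0)z$ with $z=x_3+\frac\ep2$. Consider the shear flow starting from rest with $G=\kappa\ep^{-2}\mathbf 1_{(2-\ep^2,2)}$. If $\kappa$ is a small constant, then \eqref{ustar} holds with $u_*=1$. For $\ep^2\ll t-2\le1$, the profile near the wall is close to $\kappa\operatorname{erf}(z/(2\sqrt{t-2}))$. At the scale $r=\sqrt{t-2}$ its distance to linear profiles is at least $c\kappa$. Hence the supremum in \eqref{poly} is at least $c\kappa/(t-2)$, whose mean is of order $\log(1/\ep)$.
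\end{remark}

For periodic walls, Theorem \ref{th.poly} yields a wall law. Fix an even function $0\le\zeta\in C_0^\infty(-1,1)$ with integral one. We define the cell average $\bar u=u*\eta_\ep$ by
\[
\eta_\ep(y)=\ep^{-3}\eta(y/\ep),\qquad \eta(y)=(2\pi)^{-2}\mathbf 1_{(-\pi,\pi)^2}(y')\,\zeta(y_3).
\]

\begin{corollary}[local wall law]\label{cor.wall}
In the setting of Theorem \ref{th.poly}, let $\gamma$ be $2\pi$-periodic in each variable, and let $\overline M$ be the slip matrix of Proposition \ref{prop.bl}. Then
\[
\left\{
\begin{array}{ll}
\partial_t\bar u-\nu\Delta\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p=G\e_1-\nabla\cdot\mathcal R,\quad\nabla\cdot\bar u=0&\mbox{for}\ \ep<x_3<H-\ep\\
\bar u=\ep\big((I+\overline M)\,\partial_3\bar u',\,0\big)+g&\mbox{for}\ x_3=\ep,
\end{array}\right.
\]
and the residuals satisfy
\[
\langle|g|\rangle\le Cu_*(\ep^+)^2\log\frac1{\ep^+},\qquad
\frac1{\Lambda^2T}\int_0^T\!\!\int_{X\times(\ep,H-\ep)}|\mathcal R|\le C\nu u_*(\ep^+)^2 .
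\]
\end{corollary}

\begin{remark}[size of the error]
Let both walls be periodic, let $G>0$ be constant, and write $u_*^3=GHU$. For a Leray-Hopf solution and large $T$, the energy inequality allows us to take $U$ close to the mean bulk velocity plus $\nu/H$. Test \eqref{NS} with $(\mathbf 1_{\{\ep<x_3<H-\ep\}}*\eta_\ep)\e_1$ and let $T\to\infty$. This shows that the mean shears at the two walls add up to $\frac{GH}{\nu}(1+O(\frac\ep H+\frac{\ep U}\nu))$. When $\ep U/\nu$ and $\ep/H$ are small, the slip on one wall is therefore at least of order $\ep GH/\nu$. The error $g$ is smaller by a factor $\frac{\ep U}{\nu}\log\frac1{\ep^+}$, whatever the Reynolds number $UH/\nu$.
\end{remark}

The following points are, to our knowledge, new.

(I) A large-scale regularity theory over rough walls for time-dependent flows, which covers all weak solutions and assumes nothing about the pressure.

(II) A second-order remainder bound with the optimal dependence on the viscosity and on the roughness.

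(III) A mesoscopic Lipschitz estimate at a given point, in spite of the counterexamples for local solutions.

We do not treat bumps larger than the viscous length. Nor do we compare $u$ with a particular solution in the flat channel; Corollary \ref{cor.wall} bounds the residuals only.

\subsection*{Difficulties and strategy}

We write Duhamel's formula over one viscous time $\delta^2/\nu$ and regard $u\otimes u$ as a given source. The only viscosity-independent information on this source comes from Hardy's inequality: divided by the square of the distance to the wall, it is integrable. So we need a bound for the Stokes semigroup in $L^1$ that gains exactly this weight.

Such a bound is the main step (Proposition \ref{prop.sg}). The nonlocal pressure is the enemy here, since a generic singular integral is unbounded on $L^1$. The key observation is that the flux through a plane just above the bumps is a horizontal divergence. The pressure gradient created by a force near the wall is therefore a field of dipoles and decays like $|x|^{-3}$, which is integrable along the wall. It also gains a factor $K^{-1/2}$ in the local energy estimate on boxes $K$ times larger than the boundary layer, so that it can be absorbed.

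Absorbing the pressure on large boxes is an idea of Abe, Giga and Hieber \cite{AGH}, following \cite{AG}. It was developed for nonsmooth domains by Geng and Shen \cite{GS}; see also \cite{Sh26}. Other decay estimates for the Stokes resolvent can be found in \cite{MMP,Ha}. What we need in addition is the exact rate of decay along the wall and away from it, uniformly in $\ep$.

At time $\sigma$, the semigroup is quasi-stationary below the scale $\sqrt\sigma$. We descend from $\sqrt\sigma$ to $\ep$ by a stationary $C^{1,1}$ estimate with a source term. Its proof follows the excess decay method of Armstrong and Smart \cite{AS} and Shen \cite{Sh17}, as used in \cite{HPZ}. It needs no second-order correctors, and hence no periodicity.

\subsection*{Outline of the paper}
Section \ref{sec.prelim} collects preliminary facts. In Section \ref{sec.decay} we prove the decay estimates for the resolvent and the semigroup. Section \ref{sec.stat} contains the stationary estimate, and Section \ref{sec.main} the proofs of the main results. Two classical lemmas are recalled in Appendix \ref{app}.

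\subsection*{Notations}
We write $x=(x',x_3)$, $v=(v',v_3)$ and $S_r(x')=x'+(-r,r)^2$. We set
\[
\cZ=(\Lambda\Z)^2\times\{0\},\qquad\Pi=\R^2\times\{0,H\},\qquad d(x)=\operatorname{dist}(x,\Pi).
\]
Periodic fields are regarded as functions on $\R^3$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(X\times\R)$. The notation $f\lesssim g$ means that $f\le Cg$ with $C$ depending only on $L$.

\section{Preliminaries}\label{sec.prelim}

\subsection{The Stokes operator and weak solutions}\label{sub.stokes}

Let $V$ be the space of periodic divergence-free $H^1$ fields that vanish outside $\Omega^\ep$, and let $L^2_\sigma$ be its closure in $L^2$. We denote by $\mathbb P$ the orthogonal projection onto $L^2_\sigma$. The Stokes operator $A$ is the self-adjoint operator on $L^2_\sigma$ associated with the form $\|\nabla v\|^2$ on $V$.

A weak solution to \eqref{NS} is a field $u\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V)$ such that, for all $\varphi\in V$ and in the sense of distributions in time,
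\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}(u,\varphi)+\nu(\nabla u,\nabla\varphi)=(G\e_1,\varphi)+(u\otimes u,\nabla\varphi).
\end{equation}
The right-hand side defines an element $f\in L^1(0,T;V')$. Let $\nu=1$. Expanding in eigenfunctions of $A$, we obtain for almost every $t\in(1,T)$
\begin{equation}\label{duhamel}
u(t)=e^{-A}u(t-1)+\int_0^1e^{-\sigma A}f(t-\sigma)\dd\sigma .
\end{equation}
The integral converges absolutely in $L^2$ for almost every $t$, because $\|e^{-\sigma A}f\|\lesssim\sigma^{-1/2}\|f\|_{V'}$.

\subsection{Some useful inequalities}

Let $\ep\le r\le H$ and $D=B_r(x')\cap\Omega^\ep$. A vertical stretching maps a box of size $r$ onto $D$ with bi-Lipschitz constant $\lesssim1$. Hence $D$ is a John domain with constant $\lesssim1$. By \cite{ADM}, every mean-zero function in $L^2(D)$ is the divergence of a field $\varphi\in H^1_0(D)^3$, with $\|\nabla\varphi\|_{L^2(D)}$ bounded by $C(L)$ times the $L^2$ norm of that function. By duality, with $q_D$ the mean of $q$,
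\begin{equation}\label{necas}
\|q-q_D\|_{L^2(D)}\lesssim\sup\Big\{\Big|\int_Dq\,\nabla\cdot\varphi\Big|~:~\varphi\in H^1_0(D)^3,\ \|\nabla\varphi\|_{L^2(D)}\le1\Big\}.
\end{equation}

Next, for $u\in V$ and $\rho\ge\ep$ we have
\begin{equation}\label{hardy}
\int_{X\times\R}[u\otimes u]_\rho\lesssim\|u\|^2+\rho^2\|\nabla u\|^2,\qquad
\int_{X\times\R}\frac{[u\otimes u]_\rho}{(\rho+d)^2}\lesssim\|\nabla u\|^2 .
\end{equation}
Indeed, the embedding $H^1\subset L^4$ in a cube gives $[u\otimes u]_\rho\lesssim[u]_\rho^2+\rho^2[\nabla u]_\rho^2$, and the first bound follows by Fubini's theorem. For the second, note that $\rho+d$ is constant up to a bounded factor on each cube $B_\rho(x)$. It remains to apply Hardy's inequality in $x_3$, starting from the planes $x_3=-2\rho$ and $x_3=H+2\rho$.

\subsection{The boundary layer corrector}\label{sub.bl}

We quote the following from \cite[Propositions 8 and 11]{HP}, in the numbering of the arXiv version.

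\begin{proposition}\label{prop.bl}
For $j\in\{1,2\}$, the Stokes equations in $\{y_3>\gamma(y')\}$ with boundary data $-\gamma\e_j$ have a unique weak solution $v^{(j)}$ such that
\[
\sup_{n\in\Z^2}\int_{n+(0,1)^2}\int_{\gamma(y')}^\infty|\nabla v^{(j)}|^2\dd y_3\dd y'<\infty,
\]
and this supremum is $\lesssim1$. If $\gamma$ is $2\pi$-periodic, so is $v^{(j)}$. In that case its mean over a period is the same vector $(\alpha^{(j)}_1,\alpha^{(j)}_2,0)$ at every height $y_3>0$, and the matrix $\overline M=(\alpha^{(j)}_i)$ is symmetric and positive definite.
\end{proposition}

The statement about the mean is the zero mode of the Fourier expansion given there. The gradient bound and the boundary data give $|\overline M|\lesssim1$.

We extend $P_a$ by zero below the wall and put $\ell_a(x)=\max(x_3,0)\,(a,0)$. For $r\ge\ep$, Proposition \ref{prop.bl} shows that $\int_{S_r(x')\times\R}|\nabla(P_a-\ell_a)|^2\lesssim\ep r^2|a|^2$. Since $P_a-\ell_a$ vanishes for $x_3<-\ep$, Poincar\'e's inequality yields
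\begin{equation}\label{corr}
[P_a-\ell_a]_r(x')\lesssim(\ep r)^{\frac12}|a|,\qquad r\ge\ep .
\end{equation}

\section{Decay estimates for the Stokes semigroup}\label{sec.decay}

For $x_0\in\R^2\times\{0\}$ and $\rho>0$, we introduce the kernel
\[
\cK_\rho(x_0,x)=\frac{\rho^2}{(\rho+|x-x_0|)^3(\rho+d(x))^2}+\frac{\rho}{(\rho+|x-x_0|)^4}.
\]
Direct integration gives, for $s>0$,
\begin{equation}\label{kernel}
\int_{\R^2}\cK_\rho\dd x_0'\lesssim\frac{\rho}{(\rho+d(x))^2},\qquad
\int_{\R^3}\cK_\rho\dd x\lesssim1,\qquad
\int_{|x-x_0|>s}\cK_\rho\dd x\lesssim\frac\rho s .
\end{equation}

In the next two subsections we work at the scale $\rho=1$, with $\ep\le1$ and $H\ge8$. We fix $x_0\in\R^2\times\{0\}$ and a field $h_0$ supported in $B_1(x_0)\cap\Omega^\ep$ with $\|h_0\|_{L^2(\R^3)}\le1$. Let $h=\sum_{n\in\cZ}h_0(\cdot-n)$. For $|\lambda|\ge1$ and $|\arg\lambda|\le\frac{3\pi}4$, the field $w=(\lambda+A)^{-1}\mathbb Ph\in V$ solves
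\begin{equation}\label{resolvent}
\lambda w-\Delta w+\nabla q=h\quad\mbox{in}\ \Omega^\ep
\end{equation}
with a periodic pressure $q$, square integrable on each period. We will use that
\begin{equation}\label{sector}
|\lambda\alpha+\beta|\gtrsim|\lambda|\alpha+\beta\qquad\mbox{for all }\alpha,\beta\ge0 .
\end{equation}

\subsection{The pressure}

The following lemma controls the pressure in the bulk by the velocity in the two wall layers. For $y\in\Pi$, set
\[
b(y)=\int_{y_3-2}^{y_3+2}\big(|\lambda||w|+|\nabla w|\big)(y',z)\dd z .
\]

\begin{lemma}\label{lem.pressure}
For $l\in\{1,2\}$ and $3\le x_3\le H-3$,
\[
|\nabla^lq(x)|\lesssim\int_\Pi\frac{b(y)}{|x-y|^{2+l}}\dd S(y).
\]
\end{lemma}

\begin{proof}
In the slab $1<x_3<H$ we have $h=0$, so $w$ is smooth and $q$ is harmonic there. Fix $s\in(1,2)$. As $w$ is divergence-free in $\R^3$, we have $w_3(\cdot,s)=-\nabla'\cdot\int_{-1}^sw'\dd z$ and $\partial_3^2w_3=-\nabla'\cdot\partial_3w'$. The third component of \eqref{resolvent} then reads
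\[
\partial_3q(\cdot,s)=\nabla'\cdot g^-,\qquad g^-=\lambda\int_{-1}^sw'\dd z+(\nabla'w_3-\partial_3w')(\cdot,s).
\]
Likewise $\partial_3q(\cdot,H-s)=\nabla'\cdot g^+$, where $g^+$ is defined with $H+1$ and $H-s$ in place of $-1$ and $s$. Note that
\begin{equation}\label{gb}
\int_1^2|g^-(y')|\dd s\lesssim b(y',0),\qquad\int_1^2|g^+(y')|\dd s\lesssim b(y',H).
\end{equation}

We solve this Neumann problem by Fourier series in $x'$. The zero mode of $q$ is affine in $x_3$ with slope zero, so it is constant. With $z=x_3-s$ and $H'=H-2s\ge H/2$, the other modes are
\[
\hat q(\xi,x_3)=\frac{i\xi}{|\xi|}\cdot\frac{\hat g^+(\xi)\cosh(|\xi|z)-\hat g^-(\xi)\cosh(|\xi|(H'-z))}{\sinh(|\xi|H')} .
\]
Here $\xi\in\frac{2\pi}\Lambda\Z^2\setminus\{0\}$, so $|\xi|H'\ge\pi/L$. Consequently
\[
\frac{\cosh(|\xi|(H'-z))}{\sinh(|\xi|H')}=e^{-|\xi|z}+m(\xi,z),\qquad|\partial_z^km|\lesssim|\xi|^ke^{-|\xi|H'}\quad(k\le2),
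\]
for $0\le z\le H'$, and symmetrically for the other quotient.

The multiplier $|\xi|^{-1}e^{-|\xi|z}$ is the Fourier transform of $(2\pi|(x',z)|)^{-1}$. Hence the term $e^{-|\xi|z}$ contributes to $\nabla^lq$ the convolution over $\R^2$ of $g^-$ with derivatives of order $1+l$ of this kernel. These are integrable in $x'$ and bounded by $C|(x',z)|^{-2-l}$. The same holds for $g^+$.

The remainders $m$ contribute at most
\[
C\sum_{\xi\ne0}|\xi|^le^{-|\xi|H/2}\,|\hat g^\pm(\xi)|\lesssim H^{-l}\Lambda^{-2}\int_X|g^\pm|\lesssim\int_{\R^2}\frac{|g^\pm(y')|}{(|x'-y'|+H)^{2+l}}\dd y' .
\]
For the last inequality, restrict the integral to a square around $x'$ that is a union of period cells and has side comparable to $H$. Finally, average over $s\in(1,2)$ and use \eqref{gb}. Since $d(x)\ge3$, the distances from $x$ to $(y',s)$ and to $(y',H-s)$ are comparable to those to $(y',0)$ and $(y',H)$.
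\end{proof}

\subsection{The resolvent}

\begin{proposition}\label{prop.res}
There exists $C_0$, depending only on $L$, such that for $H\ge C_0$ and $x\in\R^3$,
\[
[\nabla w]_1(x)\lesssim|\lambda|^{-\frac12}\sum_{n\in\cZ}\cK_1(x_0+n,x),\qquad\Big|\int_{X\times\R}w_1\Big|\lesssim|\lambda|^{-1}.
\]
\end{proposition}

\begin{proof}
Let $K\ge4$ be a number to be fixed in Step 2, and let $H\ge C_0=10K$. Until then, the implicit constants do not depend on $K$. Define
\[
\omega(x)=\sum_{n\in\cZ}\Big(1+\frac{|x-x_0-n|}K\Big)^{-3},\qquad
m=\sup_{x\in\R^3}\frac{|\lambda|\|w\|_{L^2(B_K(x))}+|\lambda|^{\frac12}\|\nabla w\|_{L^2(B_K(x))}}{\omega(x)} .
\]
The number $m$ is finite by periodicity. The weight $\omega$ varies by a bounded factor on any set of diameter $\lesssim K$. Counting the translates of $h_0$ that meet $B_{8K}(x)$, we also see that $\|h\|_{L^2(B_{8K}(x))}\lesssim\omega(x)$.

For $0<x_3<H$ and $l\in\{1,2\}$ we have
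\begin{equation}\label{conv}
\int_\Pi\frac{\omega(y)}{|x-y|^{2+l}}\dd S(y)\lesssim\frac{\omega(x)}{d(x)^l}+\sum_{n\in\cZ}\frac{K^2}{(K+|x-x_0-n|)^{2+l}} .
\end{equation}
It suffices to check this for one term of $\omega$, say $n=0$. If $|x-x_0|\le K$ or $|y-x_0|\ge\frac12|x-x_0|$, the value of this term at $y$ is bounded by a constant times its value at $x$, and $\int_\Pi|x-y|^{-2-l}\dd S\lesssim d(x)^{-l}$. Otherwise $|x-y|\gtrsim K+|x-x_0|$, and the integral of the term over $\Pi$ is $\lesssim K^2$.

\smallskip
\noindent{\bf Step 1 (oscillation of the pressure).} We claim that, whenever $B_K(x)$ meets $\Omega^\ep$,
\begin{equation}\label{osc}
\inf_{c\in\mathbb C}\|q-c\|_{L^2(B_{2K}(x)\cap\Omega^\ep)}\lesssim(1+K^{\frac12}m)\,\omega(x).
\end{equation}
Since $|\lambda|\ge1$, we have $\|b(\cdot,y_3)\|_{L^2(S_{3K}(y'))}\lesssim m\,\omega(y)$ for $y\in\Pi$. Lemma \ref{lem.pressure}, Minkowski's inequality and \eqref{conv} with $l=1$ give
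\begin{equation}\label{gradq}
\|\nabla q(\cdot,z)\|_{L^2(S_{3K}(x'))}\lesssim\frac{m\,\omega(x',z)}{\min(z,H-z,K)},\qquad3\le z\le H-3 .
\end{equation}
If $3K\le x_3\le H-3K$, this yields $\|\nabla q\|_{L^2(B_{2K}(x))}\lesssim K^{-1/2}m\,\omega(x)$, and \eqref{osc} follows from Poincar\'e's inequality.

Let now $x_3<3K$; the upper wall is treated in the same way. Let $c$ be the mean of $q(\cdot,5K)$ over $S_{3K}(x')$. We use Poincar\'e's inequality at the height $5K$ and then integrate \eqref{gradq} downwards:
\[
\|q(\cdot,z)-c\|_{L^2(S_{3K}(x'))}\lesssim m\,\omega(x)\Big(1+\log\frac{5K}z\Big),\qquad3\le z\le5K .
\]
Therefore
\begin{equation}\label{above}
\|q-c\|_{L^2(S_{3K}(x')\times(3,5K))}\lesssim K^{\frac12}m\,\omega(x).
\end{equation}
We cover the part of $B_{2K}(x)\cap\Omega^\ep$ below $x_3=3$ by sets $D=B_4(y')\cap\Omega^\ep$ with $y'\in S_{2K}(x')$ and bounded overlap. By \eqref{necas} and \eqref{resolvent}, and since $D\cap\{x_3>3\}$ is a fixed fraction of $D$,
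\[
\|q-c\|_{L^2(D)}\lesssim\|q-c\|_{L^2(D\cap\{x_3>3\})}+|\lambda|\|w\|_{L^2(D)}+\|\nabla w\|_{L^2(D)}+\|h\|_{L^2(D)} .
\]
Summing the squares and using \eqref{above} proves \eqref{osc}.

\smallskip
\noindent{\bf Step 2 (local energy).} Take $\varphi\in C_0^\infty(B_{2K}(x))$ with $0\le\varphi\le1$, $\varphi=1$ on $B_K(x)$ and $|\nabla\varphi|\lesssim K^{-1}$. Test \eqref{resolvent} with $\varphi^2\overline w$, use \eqref{sector}, and multiply by $|\lambda|$. With all norms taken in $L^2(B_{2K}(x)\cap\Omega^\ep)$, we find
\[
|\lambda|^2\|\varphi w\|_{L^2}^2+|\lambda|\|\varphi\nabla w\|_{L^2}^2\lesssim\Big(\|h\|_{L^2}+\frac{\|\nabla w\|_{L^2}+\|q-c\|_{L^2}}K\Big)|\lambda|\|w\|_{L^2}.
\]
By \eqref{osc}, the right-hand side is $\lesssim(1+K^{-1/2}m)\,m\,\omega(x)^2$. Hence $m\lesssim1+K^{-1/2}m$. We now fix $K$ large, depending only on $L$, and conclude that $m\lesssim1$. In particular
\begin{equation}\label{uloc}
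|\lambda|[w]_1(x)+|\lambda|^{\frac12}[\nabla w]_1(x)\lesssim\omega(x).
\end{equation}
This proves the first assertion where $d(x)\le128$. It is trivial at points far outside the channel.

\smallskip
\noindent{\bf Step 3 (decay away from the walls).} For $3\le x_3\le H-3$, the kernel in Lemma \ref{lem.pressure} varies by a bounded factor on unit squares. So \eqref{uloc} and \eqref{conv} give
\begin{equation}\label{qpoint}
|\nabla q(x)|\lesssim\omega(x),\qquad|\nabla^2q(x)|\lesssim\sum_{n\in\cZ}\cK_1(x_0+n,x).
\end{equation}
The field $W=w+\lambda^{-1}\nabla q$ solves $(\lambda-\Delta)W=0$ in the slab $1<x_3<H$, and $[W]_1\lesssim|\lambda|^{-1}\omega$ for $4\le x_3\le H-4$. Testing this equation with a cutoff and using \eqref{sector}, we get
\[
\|W\|_{L^2(B_R(x))}+\|\nabla W\|_{L^2(B_R(x))}\lesssim R^{-1}\|W\|_{L^2(B_{2R}(x))}
\]
for cubes inside the slab. Let $x\in\Omega^\ep$ with $d(x)\ge128$, and let $R=d(x)/64$. Then $\omega\lesssim\omega(x)$ on $B_{16R}(x)$, because $|x-x_0-n|\ge d(x)$ for all $n$. Four applications of the last inequality give
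\[
[W]_1(x)+[\nabla W]_1(x)\lesssim R^{-4}R^{\frac32}|\lambda|^{-1}\omega(x)\lesssim|\lambda|^{-1}\omega(x)\,d(x)^{-2}.
\]
Together with \eqref{qpoint}, this completes the proof of the first assertion.

For the second, observe that $w_1$ and $W_1$ have the same integral over each horizontal section of the slab, since $q$ is periodic. Using $W$ where $d\ge128$ and \eqref{uloc} elsewhere, we obtain
\[
\Big|\int_{X\times\R}w_1\Big|\lesssim|\lambda|^{-1}\int_{X\times\R}\frac{\omega}{(1+d)^2}\lesssim|\lambda|^{-1}.\qedhere
\]
\end{proof}

\subsection{The semigroup}

From now on $C_0$ is the constant of Proposition \ref{prop.res}.

\begin{proposition}\label{prop.sg}
Let $G\in\R$ and $u\in V$, and let $f\in V'$ be the functional $\varphi\mapsto(G\e_1,\varphi)+(u\otimes u,\nabla\varphi)$. Let $\ep\le\rho\le H/C_0$, $0<\sigma\le\rho^2$ and $l\in\{0,1,2\}$, and set $v_l=(\sigma A)^le^{-\sigma A}f$. Then for all $x_0=(x_0',0)$,
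\begin{equation}\label{sg.point}
[v_l]_\rho(x_0')\lesssim|G|+\frac1{\sqrt\sigma}\int_{\R^3}\cK_\rho(x_0,x)\,[u\otimes u]_\rho(x)\dd x .
\end{equation}
Moreover,
\begin{equation}\label{sg.mean}
\frac1{\Lambda^2}\int_X[v_l]_\rho(x')\dd x'\lesssim\frac\rho{\sqrt\sigma}\Big(|G|+\frac{\|\nabla u\|^2}{\Lambda^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By dilation we may assume that $\rho=1$; this does not change $L$. Let $h_0$ and $h$ be as above, and real-valued. Let $\Gamma$ be the boundary of $\{|\lambda|>1/\sigma,\ |\arg\lambda|<\frac{3\pi}4\}$, oriented upwards. In $V$ we have
\[
\psi:=(\sigma A)^le^{-\sigma A}\mathbb Ph=\frac1{2\pi i}\int_\Gamma e^{\sigma\lambda}(-\sigma\lambda)^l(\lambda+A)^{-1}\mathbb Ph\dd\lambda .
\]
Since $|\lambda|\ge1$ on $\Gamma$, Proposition \ref{prop.res} gives
\[
[\nabla\psi]_1(x)\lesssim\sigma^{-\frac12}\sum_{n\in\cZ}\cK_1(x_0+n,x),\qquad|(\e_1,\psi)|\lesssim1 .
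\]
By self-adjointness,
\[
\int_{\R^3}v_l\cdot h_0=(v_l,h)=(G\e_1,\psi)+(u\otimes u,\nabla\psi).
\]
The last term is bounded by $\int_{X\times\R}[u\otimes u]_1[\nabla\psi]_1$. Unfolding the sum over $\cZ$ and taking the supremum over $h_0$ proves \eqref{sg.point}. To get \eqref{sg.mean}, integrate over $x_0'\in X$ and use the first bound in \eqref{kernel} and the second one in \eqref{hardy}.
\end{proof}

\section{Regularity for the Stokes equations}\label{sec.stat}

For $\ep\le\rho\le H$ and $x'\in\R^2$, we define two seminorms:
\[
\cL_\rho(v)(x')=\sup_{\ep\le r\le\rho}\frac{[v]_r(x')}r,\qquad
\cE_\rho(v)(x')=\sup_{\ep\le r\le\rho}\ \inf_{a\in\R^2}\frac{[v-P_a]_r(x')}{r^2}.
\]
The aim of this section is the following estimate.

\begin{proposition}\label{prop.stat}
For $v\in D(A^2)$ and $\ep\le\rho\le H$, we have at every $x'\in\R^2$
\[
\rho\,\cL_\rho(v)+\rho^2\cE_\rho(v)\lesssim\sum_{l=0}^2[(\rho^2A)^lv]_\rho .
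\]
\end{proposition}

All our hypotheses are invariant under horizontal translations, so we take $x'=0$ and omit it. We say that $v$ is a \emph{solution in $B_r$ with source $f$} if $v\in H^1(B_r)^3$ is divergence-free and vanishes outside $\Omega^\ep$, if $f\in L^2(B_r)^3$, and if $-\Delta v+\nabla q=f$ in $B_r\cap\Omega^\ep$ for some $q$. A \emph{flat solution} is defined in the same way, with $f=0$ and with $\{x_3>0\}$ in place of $\Omega^\ep$.

Let $\cQ$ be the space of homogeneous quadratic, divergence-free vector polynomials that vanish on $\{x_3=0\}$, extended by zero to $\{x_3<0\}$. The fields $\ell_a$ and the elements of $\cQ$ are flat solutions. By equivalence of norms in finite dimension and by \eqref{corr}, there is $C_1\ge16$, depending only on $L$, such that
\begin{equation}\label{nondeg}
r|a|+r^2|Q|\lesssim[P_a+Q]_r\lesssim r|a|+r^2|Q|\qquad(r\ge C_1\ep,\ a\in\R^2,\ Q\in\cQ).
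\end{equation}

\subsection{Approximation and iteration lemmas}

\begin{lemma}\label{lem.approx}
Let $16\ep\le r\le H$, and let $v$ be a solution in $B_r$ with source $f$. There is a flat solution $v^\flat$ in $B_{r/4}$ such that
\[
[v-v^\flat]_{r/4}\lesssim(\ep/r)^{\frac12}[v]_r+r^2[f]_r .
\]
\end{lemma}

\begin{proof}
We may assume that $r=2$, so that $\ep\le\frac18$. Fix a smooth domain $O$ with
\[
(-1,1)^2\times(0,1)\subset O\subset(-\tfrac32,\tfrac32)^2\times(0,\tfrac32),
\]
and let $O_\ep=O-\ep\e_3$. Let $z$ be the orthogonal projection of $v$, for the Dirichlet form, onto the divergence-free fields in $H^1_0(O_\ep)^3$, extended by zero. Then $v-z$ solves the homogeneous Stokes equations in $O_\ep$ and vanishes for $x_3\le-\ep$. Hence $v^\flat=(v-z)(\cdot-\ep\e_3)$ is a flat solution in $B_1$. Since $\|\nabla z\|_{L^2}\le\|\nabla v\|_{L^2(B_{3/2})}$, we have
\[
\|v-v^\flat\|_{L^2(B_{1/2})}\lesssim\|z\|_{L^2}+\ep\|\nabla v\|_{L^2(B_{3/2})}.
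\]

We estimate $z$ by duality. Let $\varphi$ solve the Stokes equations in $O_\ep$ with source $z$ and zero boundary data, and extend it by zero. Then $\|\varphi\|_{H^2(O_\ep)}\lesssim\|z\|_{L^2}$; see \cite[Chapter IV]{Ga}. The translate $\tilde\varphi=\varphi(\cdot-\ep\e_3)$ is divergence-free and lies in $H^1_0(O)^3$, and $O\subset\Omega^\ep$. So it is a test function for the equation of $v$, and
\[
\|z\|_{L^2}^2=\int\nabla z:\nabla\varphi=\int\nabla v:\nabla\varphi=\int\nabla v:\nabla(\varphi-\tilde\varphi)+\int f\cdot\tilde\varphi .
\]
Now $\nabla\varphi$ is the product of $\mathbf 1_{O_\ep}$ with a function whose $H^1(\R^3)$ norm is $\lesssim\|z\|_{L^2}$. The $L^2$ norm of that function on an $\ep$-neighborhood of $\partial O_\ep$ is $\lesssim\ep^{1/2}\|z\|_{L^2}$. It follows that $\|\nabla(\varphi-\tilde\varphi)\|_{L^2(\R^3)}\lesssim\ep^{1/2}\|z\|_{L^2}$, and thus
\[
\|z\|_{L^2}\lesssim\ep^{\frac12}\|\nabla v\|_{L^2(B_{3/2})}+\|f\|_{L^2(B_2)} .
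\]
We conclude with the Caccioppoli inequality, Lemma \ref{lem.cacc}.
\end{proof}

\begin{lemma}\label{lem.iter}
Let $\ep\le\rho\le H$, and let $v$ be a solution in $B_\rho$ with source $f$.

\noindent{\rm(i)} For $\ep\le r\le\rho$, we have $[v]_r\lesssim(r/\rho)^{1/2}\big([v]_\rho+\rho^2[f]_\rho\big)$.

\noindent{\rm(ii)} If $[f]_r\le N(r/\rho)^{1/2}$ for $\ep\le r\le\rho$, then $\rho\,\cL_\rho(v)+\rho^2\cE_\rho(v)\lesssim[v]_\rho+\rho^2N$.
\end{lemma}

\begin{proof}
We repeatedly use that $[g]_r\le(s/r)^{3/2}[g]_s$ for $r\le s$. Because of this, it suffices to prove each estimate along a geometric sequence of radii that stops at a fixed multiple of $\ep$. Below, $\theta\in(0,\frac18]$, and $C_\theta$ depends only on $\theta$ and $L$.

(i) For $16\ep\le r\le\rho$, Lemmas \ref{lem.approx} and \ref{lem.flat} give
\[
[v]_{\theta r}\le\big(C\theta+C_\theta(\ep/r)^{\frac12}\big)[v]_r+C_\theta\,r^{\frac12}\rho^{\frac32}[f]_\rho .
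\]
Fix $\theta$ with $C\theta\le\frac14\theta^{1/2}$. If $r/\ep$ exceeds a large constant, the factor in front of $[v]_r$ is at most $\frac12\theta^{1/2}$. Iterating from $r=\rho$ proves (i).

(ii) We set
\[
\Phi(r)=\inf_{a}\frac{[v-P_a]_r}{r^2},\qquad\Psi(r)=\inf_{a,\,Q\in\cQ}\frac{[v-P_a-Q]_r}{r^2},\qquad e(r)=\Big(\frac\ep r\Big)^{\frac12}\Phi(r)+[f]_r ,
\]
and we claim that
\begin{equation}\label{onestep}
\Psi(\theta r)\le C\theta\,\Psi(r)+C_\theta\,e(r),\qquad C_1\ep\le r\le\rho .
\end{equation}
Subtracting some $P_a$ from $v$ changes neither $\Phi$, $\Psi$ nor $f$. So we may assume that $[v]_r=r^2\Phi(r)$. Lemma \ref{lem.approx} then provides $v^\flat$ with $[v-v^\flat]_{r/4}\lesssim r^2e(r)$.

Let $(a,Q)$ realize $\Psi(r)$. Then $[P_a+Q]_r\le2[v]_r$, so $|a|\lesssim r\Phi(r)$ by \eqref{nondeg}. By \eqref{corr}, the flat solution $g=v^\flat-\ell_a-Q$ satisfies
\[
[g]_{r/4}\lesssim r^2\big(\Psi(r)+e(r)\big).
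\]
Let $\ell_{\tilde a}+\tilde Q$ be its Taylor polynomial from Lemma \ref{lem.flat}. Since $\Psi\le\Phi$, we have $|\tilde a|\lesssim r(\Phi(r)+e(r))$. We decompose
\[
v-P_{a+\tilde a}-Q-\tilde Q=(v-v^\flat)+(g-\ell_{\tilde a}-\tilde Q)+(\ell_{a+\tilde a}-P_{a+\tilde a}).
\]
At the scale $\theta r$, the middle term is at most $C\theta^3r^2(\Psi(r)+e(r))$. The other two are at most $C_\theta r^2e(r)$, the last one by \eqref{corr} at the scale $r$. This proves \eqref{onestep}.

Fix $\theta$ with $C\theta\le\frac12$. Let $C_2\ge C_1$ be a constant to be chosen; we may assume that $\rho\ge C_2\ep$. Put $r_k=\theta^k\rho$, and let $n$ be the largest integer with $r_n\ge C_2\ep$. Write $\Phi^*=\max_{k\le n}\Phi(r_k)$ and $N^*=\rho^{-2}[v]_\rho+N$. Summing \eqref{onestep} gives
\[
\sum_{k=0}^n\Psi(r_k)\lesssim N^*+C_2^{-\frac12}\Phi^*.
\]
Let $Q_k$ be the quadratic part of a minimizer for $\Psi(r_k)$. By \eqref{nondeg},
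\[
|Q_0|\lesssim N^*,\qquad|Q_{k+1}-Q_k|\lesssim\Psi(r_k)+\Psi(r_{k+1}),\qquad\Phi(r_k)\lesssim\Psi(r_k)+|Q_k| .
\]
Hence $\Phi^*\lesssim N^*+C_2^{-1/2}\Phi^*$. For $C_2$ large we obtain $\Phi^*\lesssim N^*$, which is the bound for $\cE_\rho$.

Finally, let $a_k$ realize $\Phi(r_k)$. By \eqref{nondeg}, $|a_0|\lesssim\rho N^*$ and $|a_{k+1}-a_k|\lesssim r_kN^*$. So $|a_k|\lesssim\rho N^*$ and $[v]_{r_k}\lesssim r_k\rho N^*$, which is the bound for $\cL_\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.stat}}

The field $Av$ is a solution in $B_\rho$ with source $A^2v$. By Lemma \ref{lem.iter} (i),
\[
[Av]_r\lesssim(r/\rho)^{\frac12}\big([Av]_\rho+\rho^2[A^2v]_\rho\big),\qquad\ep\le r\le\rho .
\]
Since $v$ is a solution with source $Av$, the result follows from Lemma \ref{lem.iter} (ii). \qed

\section{Proof of the main results}\label{sec.main}

\subsection{Proof of Theorem \ref{th.lip} (i) and Theorem \ref{th.poly}}

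We measure lengths in units of $\delta$, times in units of $\delta^2/\nu$ and velocities in units of $u_*$. Then $\nu=u_*=\delta=1$, $\ep=\ep^+\le\frac14$, $H\ge C_0$ and $T\ge2$. Condition \eqref{ustar} becomes
\begin{equation}\label{mu}
\frac1T\int_0^T\mu(t)\dd t\le1,\qquad\mu(t)=|G(t)|+\Lambda^{-2}\|\nabla u(t)\|^2 .
\end{equation}
We have to show that $\langle\cL_1(u)\rangle\lesssim1$ and $\langle\cE_1(u)\rangle\lesssim\log(1/\ep)$. Since $\cL_1$ and $\cE_1$ are continuous seminorms on $L^2$ at each $x'$, we can estimate the terms of \eqref{duhamel} separately.

\smallskip
\noindent{\bf (The linear term)} Let $v=e^{-A}u(t-1)$. Proposition \ref{prop.stat} and Poincar\'e's inequality give
\[
\cL_1(v)+\cE_1(v)\lesssim\sum_{l=0}^2[A^lv]_1\lesssim\sum_{l=0}^2[\nabla A^lv]_1 .
\]
By the spectral theorem, $\|\nabla A^lv\|\lesssim\|\nabla u(t-1)\|$. Hence the mean over $X$ of the right-hand side is $\lesssim\mu(t-1)^{1/2}$. By \eqref{mu}, its mean over $t\in(1,T)$ is $\lesssim1$.

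\smallskip
\noindent{\bf (The Duhamel term)} Let $0<\sigma<1$, $v=e^{-\sigma A}f(t-\sigma)$ and $\rho=\max(\ep,\sqrt\sigma)$. We write $\mu$ for $\mu(t-\sigma)$. Each $r\in[\rho,1]$ lies in $(r_k/2,r_k]$ for some dyadic radius $r_k=2^{-k}\ge\rho$. If $\sqrt\sigma>\ep$, the remaining scales $r\in[\ep,\sqrt\sigma]$ are covered by Proposition \ref{prop.stat}. In all cases,
\begin{align*}
\cL_1(v)&\lesssim\frac1\rho\sum_{l=0}^2[(\sigma A)^lv]_\rho+\sum_{\rho\le r_k\le1}\frac{[v]_{r_k}}{r_k},\\
\cE_1(v)&\lesssim\frac1{\rho^2}\sum_{l=0}^2[(\sigma A)^lv]_\rho+\sum_{\rho\le r_k\le1}\frac{[v]_{r_k}}{r_k^2}.
\end{align*}
We apply \eqref{sg.mean} at each of the scales $\rho$ and $r_k$, and obtain
\[
\frac1{\Lambda^2}\int_X\cL_1(v)\lesssim\frac{1+\log(1/\sigma)}{\sqrt\sigma}\,\mu,\qquad
\frac1{\Lambda^2}\int_X\cE_1(v)\lesssim\frac{\mu}{\sqrt\sigma\,\max(\ep,\sqrt\sigma)} .
\]
For each $\sigma$, the mean of $\mu(t-\sigma)$ over $t\in(1,T)$ is at most $2$. The integrals over $\sigma\in(0,1)$ of the two remaining factors are $\lesssim1$ and $\lesssim\log(1/\ep)$ respectively. This proves \eqref{lip.mean} and \eqref{poly}. \qed

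\subsection{Proof of Theorem \ref{th.lip} (ii)}

Unless another center is shown, the quantities $[\,\cdot\,]_r$ are evaluated at $x_0=(x_0',0)$. For $r\in[\ep,1]$, let $N(r)$ denote the left-hand side of \eqref{lip.point}. We first prove the estimate with a logarithmic loss, and then use it to improve the bound on the nonlinear term.

Let $t\in(2-r^2,2)$. Since $\Lambda\ge1$, Proposition \ref{prop.stat} gives
\[
r^{-1}[e^{-A}u(t-1)]_r\lesssim\|u(t-1)\|\le M .
\]
For $0<\sigma<1$, set $v=e^{-\sigma A}f(t-\sigma)$ and $\rho=\max(r,\sqrt\sigma)$. We have $r^{-1}[v]_r\lesssim\rho^{-1}\sum_{l\le2}[(\sigma A)^lv]_\rho$. This is trivial if $\sqrt\sigma\le r$, and it is Proposition \ref{prop.stat} otherwise.

We now use \eqref{sg.point}. Let $J=J(t,\sigma)$ be the part of the integral in \eqref{sg.point} coming from the points $x$ with $B_\rho(x)\subset B_1(x_0)$. At all other points $\rho+|x-x_0|\ge1$, so that
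\[
\cK_\rho(x_0,x)\lesssim\frac1{(1+|x-x_0|)^3}\Big(\frac{\rho^2}{(\rho+d(x))^2}+\rho\Big).
\]
The sum of the first factor over the translates by $\cZ$ is $\lesssim1$, because $\Lambda\ge1$. By \eqref{hardy}, these points contribute $\lesssim\rho^2\|\nabla u(t-\sigma)\|^2+\rho M^2$ to the integral. Therefore
\[
\frac{[v]_r}r\lesssim\frac M\rho+\frac{M^2}{\sqrt\sigma}+\frac\rho{\sqrt\sigma}\|\nabla u(t-\sigma)\|^2+\frac{J}{\rho\sqrt\sigma}.
\]
We integrate over $\sigma\in(0,1)$ and average over $t$. For $\sigma>r^2$, the third term is $\|\nabla u(t-\sigma)\|^2$, whose integral in $\sigma$ is at most $M^2$. For $\sigma<r^2$, its average in $t$ is at most $M^2/(r\sqrt\sigma)$, whose integral is $2M^2$. We arrive at
\begin{equation}\label{NJ}
\frac{N(r)}r\lesssim M+M^2+\frac1{r^2}\int_{2-r^2}^2\int_0^1\frac{J(t,\sigma)}{\rho\sqrt\sigma}\dd\sigma\dd t .
\end{equation}
Since $|u|\le M$ in $B_1(x_0)$, \eqref{kernel} gives $J\lesssim M^2$. Hence
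\begin{equation}\label{first}
N(r)\lesssim(M+M^2)\,r\big(1+\log(1/r)\big)\lesssim(M+M^2)\,r^{\frac34},\qquad\ep\le r\le1 .
\end{equation}

To remove the logarithm, let $\rho_k=2^kr$. We split $(0,1)$ into the blocks $I_0=(0,r^2]$ and $I_k=(\rho_{k-1}^2,\rho_k^2]\cap(0,1)$ for $k\ge1$. On $I_k$ we have $\rho_k/2\le\rho\le\rho_k$. The blocks with $\rho_k>\frac14$ contribute $\lesssim M^2$ to \eqref{NJ}.

Suppose that $\rho_k\le\frac14$ and $\sigma\in I_k$, and set $s=2\rho_k^{7/8}\in[2\rho_k,1]$. If $|x-x_0|\le s/2$, then $B_\rho(x)\subset B_s(x_0)$, and so
\[
[u\otimes u]_\rho(x)\le M(s/\rho)^{\frac32}[u]_s(x_0).
\]
For the other points in $J$ we use the bound $CM^2$ and the last estimate in \eqref{kernel}. Thus
\[
J(t,\sigma)\lesssim M^2\,\frac{\rho_k}s+M\Big(\frac s{\rho_k}\Big)^{\frac32}[u(t-\sigma)]_s .
\]
Here $t-\sigma\in(2-s^2,2)$. Integrate $[u(t-\sigma)]_s$ first in $t$ if $k=0$, and first in $\sigma$ if $k\ge1$. We find that $I_k$ contributes to \eqref{NJ} at most a constant times
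\[
M^2\,\frac{\rho_k}s+M\Big(\frac s{\rho_k}\Big)^{\frac72}N(s)\lesssim M^2\rho_k^{\frac18}+M(M+M^2)\,\rho_k^{\frac7{32}},
\]
where we used \eqref{first} at the scale $s$. The sum over $k$ is $\lesssim M^2+M^3$. This proves \eqref{lip.point}. \qed

\subsection{Proof of Corollary \ref{cor.wall}}

For $\ep<x_3<H-\ep$, the convolution with $\eta_\ep$ involves only points of $\Omega^\ep$. So the equation for $\bar u$ holds in the sense of distributions, with $\mathcal R=(u\otimes u)*\eta_\ep-\bar u\otimes\bar u$. This tensor is the covariance of $u(x-\cdot)$ for the probability density $\eta_\ep$, and therefore
\[
|\mathcal R(x)|\le\int\eta_\ep(y)\,|u(x-y)-u(x)|^2\dd y .
\]
Hence $\int_{X\times\R}|\mathcal R|\lesssim\ep^2\|\nabla u\|^2$, and the bound for $\mathcal R$ follows from \eqref{ustar}.

For any field $v$, define
\[
g[v](x')=\bar v(x',\ep)-\ep\big((I+\overline M)\,\partial_3\bar v'(x',\ep),\,0\big).
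\]
This is linear in $v$, and $|g[v](x')|\lesssim[v]_{4\ep}(x')$. By Proposition \ref{prop.bl} and since $\zeta$ is even, $P_a*\eta_\ep=(x_3a+\ep\overline Ma,0)$ for $x_3\ge\ep$. Thus $g[P_a]=0$ for every $a$. Since $4\ep\le\delta$, we conclude that
\[
|g[u(t)](x')|\lesssim\inf_a\,[u(t)-P_a]_{4\ep}(x')\lesssim\ep^2\,\cE_\delta(u(t))(x').
\]
Theorem \ref{th.poly} now gives the bound for $g$. \qed

\appendix

\section{Flat regularity and the Caccioppoli inequality}\label{app}

\begin{lemma}\label{lem.flat}
Let $g$ be a flat solution in $B_s$. There exist $a\in\R^2$ and $Q\in\cQ$ such that, for all $\theta\in(0,\frac12]$,
\[
s|a|\lesssim[g]_s,\qquad[g]_{\theta s}\lesssim\theta[g]_s,\qquad[g-\ell_a-Q]_{\theta s}\lesssim\theta^3[g]_s .
\]
\end{lemma}

\begin{proof}
Take $s=1$. By the boundary regularity theory for the Stokes equations, the $C^3$ norm of $g$ in $B_{1/2}\cap\{x_3>0\}$ is $\lesssim\|g\|_{L^2(B_1)}$; see \cite[Appendix A]{HP}. Each homogeneous part of the Taylor expansion of $g$ at the origin is divergence-free and vanishes on $\{x_3=0\}$. So the constant part is zero, the linear part is some $\ell_a$, and the quadratic part belongs to $\cQ$. Taylor's formula gives the result.
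\end{proof}

\begin{lemma}\label{lem.cacc}
Let $\ep\le1$, $H\ge2$, and let $v$ be a solution in $B_2$ with source $f$. Then
\[
\|\nabla v\|_{L^2(B_{3/2})}\lesssim\|v\|_{L^2(B_2)}+\|f\|_{L^2(B_2)} .
\]
\end{lemma}

\begin{proof}
Let $\frac32\le s<r\le2$ and $D=B_r\cap\Omega^\ep$. By \eqref{necas}, $\|q-q_D\|_{L^2(D)}\lesssim\|\nabla v\|_{L^2(B_r)}+\|f\|_{L^2(B_2)}$. Test the equation with $\varphi^2v$, where $\varphi$ is a cutoff between $B_s$ and $B_r$. Young's inequality gives
\[
\|\nabla v\|_{L^2(B_s)}^2\le\frac12\|\nabla v\|_{L^2(B_r)}^2+\frac C{(r-s)^2}\big(\|v\|_{L^2(B_2)}^2+\|f\|_{L^2(B_2)}^2\big).
\]
As in \cite{GiMo}, we iterate this along the radii $s_k=2-\frac12(\frac34)^k$. The resulting series converges because $\frac12\cdot\frac{16}9<1$.
\end{proof}

\end{document}
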